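\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\eps}{\varepsilon}

\title[Step sizes for the approximation of quasi-stationary distributions]{Stochastic approximation of Quasi-Stationary Distributions on non-compact spaces: sharp conditions on the step size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the algorithm which restarts a killed Markov chain from its weighted occupation measure, updated with steps $\gamma_n$. For irreducible finite chains it converges almost surely as soon as $\sum\gamma_n=\infty$ and $\gamma_n\log n\to0$. We show that this is false on non-compact spaces, and we find the correct conditions. Among chains whose killing fades at infinity, a step sequence always selects the minimal quasi-stationary distributions if and only if $\gamma_1+\dots+\gamma_n=O(\log(1/\gamma_n))$. For a given irreducible countable chain we identify an exponent $\alpha_c$ below which the steps $n^{-\alpha}$ fail almost surely. Under a spectral gap condition they succeed if and only if $\alpha\ge\alpha_c$. For the random walk with negative drift, every $\alpha<1$ fails. When it fails, the algorithm has a continuum of quasi-stationary distributions as limit points, although its time averages still select the minimal ones.
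\end{abstract}

{\footnotesize
\noindent\textbf{Keywords.} Quasi-stationary distributions; stochastic approximation; reinforced random walks; selection principle; critical exponent.

\noindent\textbf{AMS-MSC.} 60J10; 62L20; 60F15; Secondary 65C20.
}

\section{Introduction}

A quasi-stationary distribution (QSD) of a sub-Markovian kernel $K$ is a probability $\nu$ with $\nu K=\Theta(\nu)\nu$, where $\Theta(\nu)=\nu K\1$. It is an equilibrium of the killed chain conditioned to survive. Aldous, Flannery and Palacios \cite{AFP} proposed to compute it with a single particle which, whenever it dies, restarts from a point of its own past. In the stochastic approximation form of this method \cite{BC,BGZ}, the restart point has law $\mu_n$, where
$$\mu_{n+1}=(1-\gamma_{n+1})\mu_n+\gamma_{n+1}\delta_{X_{n+1}}.$$
The steps $\gamma_n$ are chosen by the user. The choice $\gamma_n=1/(n+1)$ gives the empirical measure. Larger steps, such as $n^{-\alpha}$ with $\alpha<1$, forget the past faster and are standard in stochastic approximation.

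Bena\"im, Cloez and Panloup \cite{BCP} proved almost sure convergence on compact spaces, under assumptions which make the QSD unique. Their theorem holds for all non-increasing steps with $\sum\gamma_n=\infty$ and $\gamma_n\log n\to0$. Diffusions are treated in \cite{BCV,WRS}. For reducible finite chains the limit depends on the steps. This was observed in \cite{BCP}, and the question left open there has recently been settled by Bena\"im, Berah and Germain \cite{BBG}.

On a non-compact space, even an irreducible chain typically has a continuum of QSDs. The relevant ones are the \emph{minimal} ones, which are killed fastest. Whether the algorithm finds them is the issue raised in \cite[Section 8.2]{BCP}. Mailler and Villemonais \cite{MV} gave a positive answer for uniform weights under a Lyapunov condition. Tough \cite{T} proved the analogous selection principle for the Fleming--Viot system driven by Brownian motion with negative drift. These results suggest that selection is a robust phenomenon (see the introduction of \cite{BBG}). To our knowledge, it was not known which steps are admissible on a non-compact space, nor that some of those allowed in \cite{BCP} can fail there for an irreducible chain.

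We show that almost sure selection does fail, in the most classical examples, and we locate the failure exactly in two senses.
\begin{itemize}
\item \emph{For all chains at once} (Theorem \ref{th:univ}). A step sequence selects for every chain in our class if and only if $\sum_{k\le n}\gamma_k=O(\log(1/\gamma_n))$. Thus $A/n$ works for every $A>0$, while no sequence with $n\gamma_n\to\infty$ is always correct.
\item \emph{For a given chain} (Theorem \ref{th:crit}). The steps $n^{-\alpha}$ fail when $\alpha<\alpha_c$, where $1/\alpha_c$ is a moment exponent of the survival probabilities. Under a spectral gap condition they succeed when $\alpha\ge\alpha_c$. For a subcritical Galton--Watson process, $1/\alpha_c$ is the supremum of the orders of the finite moments of the offspring law.
\end{itemize}
Theorem \ref{th:limit} describes the limit points in all cases.

The mechanism is as follows. A visit to a remote point $x$ at time $n$ has weight only $\gamma_n$. But the restarts amplify it by a factor comparable to the normalized survival probability from $x$. If this factor is much larger than $1/\gamma_n$, then with positive probability the descendants of this single visit take over the whole measure for a while. This takes a time of order $\log(1/\gamma_n)$ on the scale of the limiting ODE, so the ODE method \cite{B99}, which works on bounded time intervals, does not detect it. Thresholds of the form $\alpha=1/p$ are known for stochastic approximation with heavy-tailed noise (see \cite{NNNM}). Here the noise is bounded, and the heavy tail is produced by the dynamics.

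Several tools have ancestors elsewhere. The corrector in Lemma \ref{lem:drift} is a version of the Poisson equation technique \cite{MP,BCP}. Lemma \ref{lem:escape} is in the spirit of the arguments used to exclude traps in bandit algorithms \cite{LPT}. A first moment bound on the killing rate, as in Lemma \ref{lem:first}, is also the starting point of \cite{T}. The use of binomial large deviations in Section \ref{sec:crit} comes from the ratio limit theorem of Kingman and Orey \cite{KO}.

\smallskip
\textbf{Outline.} Section \ref{sec:main} contains the hypotheses and the results. Section \ref{sec:ex} computes the critical exponent in two examples and ends with a guide to the proofs, which occupy Sections \ref{sec:prel} to \ref{sec:proofs}. Section \ref{sec:ext} lists what remains open.

\section{Setting and Main Results}\label{sec:main}

\subsection{Notation and Setting}
Let $E$ be a locally compact separable metric space and $K$ a sub-Markovian kernel on $E$. Let $\kappa=\1-K\1$ be the killing probability. We denote by $(Y_j)$ the killed chain and by $\tau$ its lifetime, so that $K^j\1(x)=\PE_x(\tau>j)$. For a probability $\mu$ we set
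$$\Theta(\mu)=\mu K\1=1-\mu\kappa,\qquad K_\mu f=Kf+\kappa\,\mu f.$$
We call $\Theta(\mu)$ the \emph{rate} of $\mu$. The algorithm starts from $X_0=x_0$, $\mu_0=\delta_{x_0}$. With $(\F_n)$ its natural filtration,
\begin{equation}\label{eq:algo}
\PE(X_{n+1}\in\cdot\mid\F_n)=K_{\mu_n}(X_n,\cdot),\qquad \mu_{n+1}=(1-\gamma_{n+1})\mu_n+\gamma_{n+1}\delta_{X_{n+1}}.
\end{equation}
We write $\gamma_0=1$ and $t_n=\sum_{k=1}^n\gamma_k$.

\begin{hypo}[Steps]\label{hyp:step}
The sequence $(\gamma_n)_{n\ge1}\subset(0,1)$ is non-increasing, $t_n\to\infty$, $\gamma_n\log n\to0$ and $\gamma_{n+1}/\gamma_n\to1$.
\end{hypo}
This is the hypothesis of \cite{BCP}, with the last regularity condition added.

\begin{hypo}[Kernel]\label{hyp:K}\
\begin{itemize}
\item[$\mathbf{(H_1)}$] $K$ maps $C_0(E)$ into itself and $\kappa\in C_0(E)$.
\item[$\mathbf{(H_2)}$] There is $\rho\in(0,1)$ such that $\limsup_j(K^j\1(x))^{1/j}=\rho$ for all $x\in E$.
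\end{itemize}
\end{hypo}
Here $C_0(E)$ is the space of continuous functions vanishing at infinity. Suppose that $E$ is countable and discrete and that $K$ is irreducible, with $\kappa\not\equiv0$. Then $\mathbf{H_1}$ says that $\PE_x(\tau\le j)\to0$ as $x\to\infty$ for every $j$, and $\mathbf{H_2}$ says that $\tau$ has an exponential moment. These are the classical conditions of \cite{FKMP} for the existence of a QSD. Both hypotheses are in force from now on.

Let $\hE=E\cup\{\infty\}$ be the one-point compactification, and set $K(\infty,\cdot)=\delta_\infty$. By $\mathbf{H_1}$, $K$ is Feller on $\hE$. Limit points are taken in the compact space $\mathcal P(\hE)$. It is metrized by $d(\mu,\nu)=\sum_k2^{-k}|\mu f_k-\nu f_k|$, with $(f_k)$ dense in the unit ball of $C(\hE)$. On $\mathcal P(E)$ this is the usual weak topology. For $r\in(0,1)$ let
\begin{equation}\label{eq:V}
V_r=\sum_{j\ge0}r^{-j-1}K^j\1\ \ge 1,\qquad\text{so that}\qquad rV_r=KV_r+1.
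\end{equation}
This function is finite on $E$ if $r>\rho$, and infinite everywhere if $r<\rho$. If $\nu\in\mathcal P(\hE)$ is a QSD, then $\nu V_r<\infty$ for all $r>\Theta(\nu)$. Hence $\Theta(\nu)\ge\rho$. Moreover $\nu(\{\infty\})=0$ if $\Theta(\nu)<1$. Let
$$\Q=\{\nu\in\mathcal P(E):\nu K=\rho\nu\}$$
be the set of minimal QSDs. We say that the algorithm \emph{selects} if $d(\mu_n,\Q)\to0$ almost surely.

\subsection{Main results}
The first theorem holds for all steps. It reduces everything to the random variable
$$\bar\rho=\limsup_{n\to\infty}\Theta(\mu_n).$$

\begin{theo}[Limit points]\label{th:limit}
The set $\Q$ is non-empty, and the following holds almost surely.
\begin{itemize}
\item[(i)] $t_n^{-1}\sum_{k<n}\gamma_{k+1}\,d(\mu_k,\Q)\to0$.
\item[(ii)] $\liminf\Theta(\mu_n)=\rho$. For every $r\in[\rho,\bar\rho]$ with $r<1$, some QSD of rate $r$ is a limit point of $(\mu_n)$.
\item[(iii)] $d(\mu_n,\Q)\to0$ if and only if $\bar\rho=\rho$. If $\bar\rho>\rho$, the sequence $(\mu_n)$ does not converge.
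\end{itemize}
\end{theo}

\begin{theo}[Steps which always select]\label{th:univ}
For a given step sequence, the following are equivalent.
\begin{itemize}
\item[(a)] $t_n=O(\log(1/\gamma_n))$.
\item[(b)] The algorithm selects for every $(E,K)$ satisfying Hypothesis \ref{hyp:K} and every $x_0$.
\item[(c)] It selects for every such $(E,K,x_0)$ with $E$ countable and $K$ irreducible.
\end{itemize}
If (a) fails, there is an irreducible countable chain satisfying Hypothesis \ref{hyp:K}, with $\rho\le1/2$, for which $\bar\rho=1$ almost surely.
\end{theo}
Condition (a) holds if $\gamma_n=O(1/n)$, and it fails if $n\gamma_n\to\infty$.

We now fix an irreducible kernel on a countable discrete space. For $r\in(\rho,1)$ and $p\ge1$ set
$$S(r,p)=\sum_{j\ge0}r^{-j}K^j(V_r^p)(x_0).$$
By irreducibility, the finiteness of this series does not depend on $x_0$. It is always finite for $p=1$. Define
$$p_c=\sup\{p\ge1: S(r,p)<\infty\text{ for all }r\in(\rho,1)\},\qquad \alpha_c=1/p_c\in[0,1].$$
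For one half of the next theorem we need a spectral gap condition, of the type used in \cite{FKM,MV}.

\begin{hypo}[Gap]\label{hyp:gap}\
\begin{itemize}
\item[$\mathbf{(H_3)}$] There are $V_0:E\to[1,\infty)$, $r_0\in(0,\rho)$, a finite set $F\ne\emptyset$ and $C<\infty$ such that $KV_0\le r_0V_0+C\1_F$.
\end{itemize}
\end{hypo}

\begin{theo}[Critical exponent]\label{th:crit}
Let $E$ be countable, $K$ irreducible and $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] If $\alpha<\alpha_c$ and $\gamma_n\ge n^{-\alpha}$ for large $n$, then almost surely $(\mu_n)$ does not converge. More precisely, $\bar\rho\ge r$ almost surely whenever $S(r,p)=\infty$ for some $p<1/\alpha$.
\item[(ii)] If $\mathbf{H_3}$ holds, $\alpha\ge\alpha_c$ and $\gamma_n=O(n^{-\alpha})$, then the algorithm selects.
\end{itemize}
\end{theo}
Together with Theorem \ref{th:univ}, this gives a complete answer for the steps $\gamma_n\sim An^{-\alpha}$, $0<\alpha\le1$, whenever $\mathbf{H_3}$ holds or $\alpha_c=1$:
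\begin{equation}\label{eq:iff}
\text{the algorithm selects}\iff\alpha\ge\alpha_c.
\end{equation}
Under $\mathbf{H_3}$, the exponent can be read on the minimal QSD.

\begin{prop}[Interpretation of $p_c$]\label{prop:pc}
Let $E$ be countable and $K$ irreducible, and assume $\mathbf{H_3}$. Then $\Q$ is a singleton $\{\nu\}$. With $g=\sup_j\rho^{-j}K^j\1$, the moment $\nu(g^p)$ is finite for $1<p<p_c$ and infinite for $p>p_c$.
\end{prop}

\begin{Rq}[Averaging]
If $\gamma_n\sim An^{-\alpha}$ with $\alpha<1$, then $t_n=O(n\gamma_n)$. By Theorem \ref{th:limit}(i) and convexity, $d(n^{-1}\sum_{k<n}\mu_k,\Q)\to0$ almost surely. So averaging the iterates restores consistency below $\alpha_c$.
\end{Rq}

\section{Examples and applications}\label{sec:ex}
In this section $\gamma_n\sim An^{-\alpha}$ with $0<\alpha\le1$, and $E=\{1,2,\dots\}$.

\subsection{Random walk with negative drift}
Let $0<a<b$ with $a+b=1$, and let $w\in[0,b)$. Set $K(y,y+1)=a$ for $y\ge1$, $K(y,y-1)=b$ for $y\ge2$, and $K(1,1)=w$. The case $w=0$ is the discrete-time $M/M/1$ queue killed when it empties. There is at most one QSD $\nu_r$ of each rate $r$, since the equation $\nu K=r\nu$ determines $\nu$ from $\nu(1)$.

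For $r\ge2\sqrt{ab}$, let $z_-(r)\le z_+(r)$ be the roots of $az+b/z=r$. The time $T$ needed to go from $y+1$ to $y$ satisfies $\E[r^{-T}]=z_-(r)$. Decomposing at the returns to $1$, we see that $\E_1[r^{-\tau}]<\infty$ exactly when $r\ge2\sqrt{ab}$ and $w<az_+(r)$. Hence $\rho=2\sqrt{ab}$ if $w\le\sqrt{ab}$, and $\rho=w+ab/w$ otherwise. For $r>\rho$ we have $V_r(y)\asymp z_-(r)^y$ and, by reversibility, $\sum_jr^{-j}K^j(1,y)\asymp z_+(r)^{-y}$. So $S(r,p)<\infty$ if and only if $p\log z_-(r)<\log z_+(r)$. It follows that
$$\alpha_c=\frac{\log z_-(\rho)}{\log z_+(\rho)}=\begin{cases}1&\text{if }w\le\sqrt{ab},\\[2pt] \dfrac{\log(b/w)}{\log(w/a)}&\text{if }w>\sqrt{ab}.\end{cases}$$
In the second case $\mathbf{H_3}$ holds with $V_0(y)=(b/a)^{y/2}$. Thus \eqref{eq:iff} holds for every $w$. For $\alpha<\alpha_c$, Theorems \ref{th:limit} and \ref{th:crit} show that, almost surely, \emph{every} $\nu_r$ with
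$$\rho\le r\le a^{\frac1{1+\alpha}}b^{\frac\alpha{1+\alpha}}+a^{\frac\alpha{1+\alpha}}b^{\frac1{1+\alpha}}$$
is a limit point of $(\mu_n)$. The upper bound tends to $1$ as $\alpha\to0$. So for steps such as $\gamma_n\sim(\log n)^{-2}$, all the QSDs of the walk are limit points.

\subsection{Galton--Watson processes}
Let the offspring number $\xi$ have mean $m<1$ and take each of the values $0$, $1$ and some value $\ge2$ with positive probability. The process is killed at $0$. Since $\PE_1(\tau>j)=m^{j+o(j)}$ and $\PE_y(\tau\le j)=\PE_1(\tau\le j)^y$, Hypothesis \ref{hyp:K} holds with $\rho=m$. Let $p_0=\sup\{p:\E\xi^p<\infty\}$. We claim that $p_c=p_0$.

Choosing $j$ with $\PE_1(\tau>j)\asymp1/y$ gives $V_r(y)\ge y^{\log r/\log m-o(1)}$. So for $p>p_0$ and $r$ close to $m$, the term $j=1$ of $S(r,p)$ is infinite. Now let $1<p<p_0$ and $W(y)=y^p$. The law of large numbers in $L^p$ gives $KW(y)/W(y)\to m^p<m$. Hence $\mathbf{H_3}$ holds, and $K^jW(1)=O(m^j)$. Since $V_r(y)\le Cy$, we get $S(r,p)<\infty$ for all $r>m$. This proves the claim. Therefore the algorithm selects if and only if $\alpha\ge1/p_0$.

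\medskip
\noindent\textbf{Outline of the proofs.} Section \ref{sect:dummy}\label{sect:dummy}\unskip{} is now complete; the proofs run as follows. Section \ref{sec:prel} gives an approximate renewal equation for $\mu_n$ and a drift identity. The latter yields Lemma \ref{lem:escape}, which drives both non-convergence results. Section \ref{sec:limit} describes the limit set. Section \ref{sec:crit} gives a criterion which covers both convergence results. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}
The letters $c,C$ denote positive constants which may change from line to line. Set $H_n=\prod_{k=1}^n(1-\gamma_k)^{-1}$ and $\eta_n=\gamma_nH_n$. Then $t_n\le\log H_n\le Ct_n$ and $H_n=\sum_{k\le n}\eta_k$. Define
$$M_n=H_n\mu_n=\sum_{k\le n}\eta_k\delta_{X_k},\qquad U_n=\sum_{k<n}\eta_{k+1}\kappa(X_k)\mu_k,\qquad R_n(f)=M_n(f-Kf)-U_nf.$$
We call a \emph{scale} either of the functions $\varphi(t)=1+t$ and $\varphi(t)=1+\log(1+t)$. Both are increasing, concave and $1$-Lipschitz.

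\begin{lem}[Renewal equation]\label{lem:renewal}\
\begin{itemize}
\item[(i)] For every bounded measurable $f$, $R_n(f)/H_n\to0$ almost surely.
\item[(ii)] Suppose that $\gamma_n=O(e^{-c\varphi(t_n)})$ for a scale $\varphi$. Then there are $c'>0$ and an almost surely finite $C$ such that $|R_n(K^j\1)|\le C(1+j)H_ne^{-c'\varphi(t_n)}$ for all $j,n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $|f|\le1$. The process $N_n=\sum_{k<n}\eta_{k+1}(f(X_{k+1})-K_{\mu_k}f(X_k))$ is a martingale, and
$$R_n(f)=N_n+f(X_0)+\sum_{k<n}(\eta_{k+1}-\eta_k)Kf(X_k)-\eta_nKf(X_n).$$
Since $\eta_{k+1}-\eta_k\le\gamma_{k+1}\eta_{k+1}$, we have $\sum_{k<n}|\eta_{k+1}-\eta_k|\le2\sum_{k=1}^n\gamma_k\eta_k+1-\eta_n$. Hence $|R_n(f)-N_n|\le2\sum_{k\le n}\gamma_k\eta_k$.

For $h\ge1$, let $m(h)$ be the first index with $H_m>\sqrt h$, and let $\eps(h)=h^{-1/2}+\gamma_{m(h)}$. If $H_n\le h$, then $\sum_{k\le n}\gamma_k\eta_k\le h\eps(h)$, and so $\sum_{k\le n}\eta_k^2\le h^2\eps(h)$. The maximal Azuma inequality gives
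$$\PE\Big(\max_{n:H_n\le h}|R_n(f)|>(u+2\eps(h))h\Big)\le2\exp\Big(-\frac{u^2}{8\eps(h)}\Big).$$
Take $h=e^i$. Since $m(e^i)\ge t_{m(e^i)}\ge ci$, we have $\eps(e^i)\log i\to0$, and (i) follows from the Borel--Cantelli lemma. Under the assumption of (ii), $\eps(e^i)\le Ce^{-c\varphi(i)}$. With $f=K^j\1$ and $u=(1+j)\eps(e^i)^{1/4}$, the bounds are summable over $(i,j)$. This gives (ii).
\end{proof}

Let $a_n=\sum_{k<n}\gamma_{k+1}(\kappa(X_k)-\mu_k\kappa)$, which is $\F_{n-1}$-measurable. By \eqref{eq:algo},
$$a_n=\mu_n\kappa-\mu_0\kappa+\sum_{k<n}\gamma_{k+1}(\kappa(X_k)-\kappa(X_{k+1})),$$
so summation by parts gives $|a_n|\le2$. Given $r\in(0,1)$, $\theta=1/(1-r)$ and a measurable $f\ge0$, set
$$Z_n=Z_n(f)=e^{-\theta a_n}\big(\mu_nf+\theta r\gamma_nf(X_n)\big).$$
Since $\gamma_nf(X_n)\le\mu_nf$, we have
\begin{equation}\label{eq:Zmu}
e^{-2\theta}\mu_nf\le Z_n\le\theta e^{2\theta}\mu_nf.
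\end{equation}

\begin{lem}[Drift identity]\label{lem:drift}
If $f$ and $Kf$ are finite, then, with $\gamma=\gamma_{n+1}$,
\begin{align}
Z_{n+1}&=e^{-\theta a_{n+1}}\big((1-\gamma)\mu_nf+\theta\gamma f(X_{n+1})\big),\label{eq:Znext}\\
\E[Z_{n+1}\mid\F_n]&=G_nZ_n+\theta\gamma e^{-\theta a_{n+1}}(Kf-\tilde r_nf)(X_n).\label{eq:drift}
\end{align}
Here $G_n>0$ and $\tilde r_n$ are $\F_n$-measurable and satisfy
$$G_n=1+\theta\gamma(r-\Theta(\mu_n))+O(\gamma^2),\qquad \tilde r_n=r+o(1),$$
with deterministic error bounds depending only on $r$ and the steps.
\end{lem}
\begin{proof}
Formula \eqref{eq:Znext} follows from $1+\theta r=\theta$. Put $A_n=1-\gamma+\theta\gamma\kappa(X_n)$. Then
$$\E[Z_{n+1}\mid\F_n]=e^{-\theta a_{n+1}}\big(A_n\mu_nf+\theta\gamma Kf(X_n)\big).$$
This is \eqref{eq:drift} with $G_n=A_ne^{-\theta\gamma(\kappa(X_n)-\mu_n\kappa)}$ and $\tilde r_n=rA_n\gamma_n/\gamma_{n+1}$. The expansion of $G_n$ uses $\theta\mu_n\kappa-1=\theta(r-\Theta(\mu_n))$.
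\end{proof}

The next lemma is effective even when $\mu_nf$ is as small as the weight of a single visit, or smaller.

\begin{lem}[Escape]\label{lem:escape}
Let $0<r_1<r_2<1$. There are constants $c,C,\eps>0$ and $n_1$, depending only on $r_1,r_2$ and the steps, with the following property. Let $f:E\to[0,1]$ and $D\subset E$ be measurable, let $b\ge0$, and suppose that
$$Kf\ge r_2f-b\quad\text{on }D.$$
For $n_0\ge n_1$, let $\sigma=\inf\{n\ge n_0:X_n\notin D\text{ or }\Theta(\mu_n)>r_1\}$. Then for all $m\ge n_0$,
$$\PE(\sigma>m\mid\F_{n_0})\le\exp\Big(-\frac{c\,\mu_{n_0}f-Cb-Ce^{-\eps(t_m-t_{n_0})}}{\gamma_{n_0}}\Big).$$
\end{lem}
Letting $m\to\infty$ gives a bound on $\PE(\sigma=\infty\mid\F_{n_0})$. By conditioning on its value, $n_0$ may also be a stopping time.

\begin{proof}
Use Lemma \ref{lem:drift} with $r=(r_1+r_2)/2$, and let $\eps=(r_2-r)/2$ and $r'=(r+r_2)/2$. Take $n_1$ large, $n_0\le n<\sigma$ and $\gamma=\gamma_{n+1}$. Then $G_n\ge e^{\eps\gamma}+\eps\gamma/2$ and $\tilde r_n\le r'$. At $X_n$ we have $Kf-\tilde r_nf\ge(1-r'/r_2)Kf-b$. By \eqref{eq:Zmu}, \eqref{eq:drift} and $K_{\mu_n}f\le Kf+\mu_nf$,
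$$\E[Z_{n+1}\mid\F_n]-e^{\eps\gamma}Z_n\ge c_1\gamma K_{\mu_n}f(X_n)-C_1\gamma b.$$
Let $w_n=e^{-\eps(t_n-t_{n_0})}$ and $Z'_n=w_nZ_n+C_1b\sum_{n_0<k\le n}\gamma_kw_k$. The last sum is at most $1/\eps$. For $n<\sigma$,
$$\E[Z'_{n+1}-Z'_n\mid\F_n]\ge c_1w_{n+1}\gamma K_{\mu_n}f(X_n).$$
Let $\Delta=Z'_{n+1}-\E[Z'_{n+1}\mid\F_n]$. By \eqref{eq:Znext} and $f^2\le f$,
$$|\Delta|\le C_2\gamma_{n_0},\qquad \E[\Delta^2\mid\F_n]\le C_2^2\gamma_{n_0}w_{n+1}\gamma K_{\mu_n}f(X_n).$$
Take $\lambda=\min(1/C_2,c_1/C_2^2)/\gamma_{n_0}$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the process $\exp(-\lambda Z'_{n\wedge\sigma})$ is a supermartingale. Finally $Z'_{n_0}\ge e^{-2\theta}\mu_{n_0}f$ and $Z'_m\le\theta e^{2\theta}w_m+C_1b/\eps$. Comparing expectations at times $n_0$ and $m$ gives the result.
\end{proof}

\section{The limit set}\label{sec:limit}
Let $\mathcal L\subset\mathcal P(\hE)$ be the set of limit points of $(\mu_n)$, and let $\C$ be its closed convex hull.

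\begin{lem}[Spectral representation]\label{lem:mix}
Almost surely, the following holds.
\begin{itemize}
\item[(i)] Every $\mu\in\C$ satisfies $\mu K\le\mu$, and there is a probability $\lambda_\mu$ on $[0,1]$ with $\mu K^j\1=\int u^j\lambda_\mu(du)$ for all $j$. If $\lambda_\mu$ is a Dirac mass, then $\mu$ is a QSD.
\item[(ii)] $\Theta\ge\rho$ on $\C$, and $\mu\in\Q$ if $\mu\in\C$ and $\Theta(\mu)=\rho$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:renewal}(i) to $\1$ and to the functions $f_k$. If $\mu_n\to\mu$ along a subsequence, then $U_n/H_n\to\mu(I-K)$ along it. Now $U_n/H_n$ is a non-negative combination of the $\mu_k$, in which any fixed initial segment has vanishing weight. So $\mu(I-K)$ lies in the closed convex cone $\mathbb R_+\C$. By linearity and continuity, $I-K$ maps this cone into itself.

Thus $\mu(I-K)^kK^jf\ge0$ for all $j,k\ge0$, $\mu\in\C$ and $f\ge0$. Hausdorff's theorem \cite[Section VII.3]{F} states that a sequence whose alternating finite differences are all non-negative is the moment sequence of a unique finite measure on $[0,1]$. So $\mu K^jf=\int u^j\lambda_{\mu,f}(du)$ for $0\le f\le1$. Set $\lambda_\mu=\lambda_{\mu,\1}$. By uniqueness, $\lambda_{\mu,f}+\lambda_{\mu,\1-f}=\lambda_\mu$. If $\lambda_\mu=\delta_r$, it follows that $\lambda_{\mu,f}=\mu(f)\delta_r$, and so $\mu K=r\mu$. This proves (i).

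Let $\mu$ minimize $\Theta$ on $\C$. If $\lambda_\mu$ were not a Dirac mass, then $\mu'=\mu(I-K)/\mu\kappa$ would belong to $\C$, with
$$\Theta(\mu')=\frac{\int u(1-u)\,d\lambda_\mu}{\int(1-u)\,d\lambda_\mu}<\int u\,d\lambda_\mu=\Theta(\mu).$$
So every minimizer is a QSD. Since every QSD has rate at least $\rho$, (ii) follows.
\end{proof}

\begin{lem}[First moment bound]\label{lem:first}
Almost surely, $\sum_{k<n}\gamma_{k+1}|\Theta(\mu_k)-\rho|=o(t_n)$, and $\log\mu_nV_r=o(t_n)$ for all $r\in(\rho,1)$.
\end{lem}
\begin{proof}
Let $\rho<r'<r<1$, and apply Lemma \ref{lem:drift} with parameter $r$ to $f=V_{r'}$. Since $Kf\le r'f$, the process $Z_n/\prod_{k<n}G_k$ is a non-negative supermartingale for large $n$. It is therefore bounded almost surely, and
\begin{equation}\label{eq:first}
0\le\log\mu_nV_{r'}\le\frac1{1-r}\sum_{k<n}\gamma_{k+1}(r-\Theta(\mu_k))+o(t_n).
\end{equation}
Letting $r\downarrow\rho$ gives $\limsup t_n^{-1}\sum_{k<n}\gamma_{k+1}\Theta(\mu_k)\le\rho$. Since $\liminf\Theta(\mu_n)\ge\rho$ by Lemma \ref{lem:mix}, the first claim follows. Then \eqref{eq:first} gives $\limsup t_n^{-1}\log\mu_nV_{r'}\le(r-\rho)/(1-r)$. As $V_{r'}$ decreases in $r'$, the second claim follows.
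\end{proof}

\begin{lem}[Rates decrease only through QSDs]\label{lem:down}
Almost surely, for every $r\in(\rho,\bar\rho)$, the set $\mathcal L$ contains a QSD of rate $r$.
\end{lem}
\begin{proof}
Let $\psi_J=\sum_{j<J}K^j\1$. We work on the event where Lemmas \ref{lem:mix} and \ref{lem:first} hold and $R_n(\psi_J)=o(H_n)$ for all $J$. Suppose that $\mathcal L$ contains no QSD of rate $r$. If $\mu\in\mathcal L$ and $\Theta(\mu)=r$, then $\lambda_\mu$ is not a Dirac mass. By Jensen's inequality,
$$\lim_J\uparrow\mu\psi_J=\int\frac{\lambda_\mu(du)}{1-u}>\frac1{1-r}.$$
By compactness, there are $J$ and $\eps\in(0,\bar\rho-r)$ such that, for large $k$,
$$|\Theta(\mu_k)-r|\le2\eps\implies\mu_k\psi_J\ge\frac1{1-r-\eps}.$$
Since $\liminf\Theta(\mu_n)=\rho<r$ and $|\Theta(\mu_{k+1})-\Theta(\mu_k)|\le\gamma_{k+1}$, there are arbitrarily large $n<m$ with $\Theta(\mu_n)\ge r+\eps$, $\Theta(\mu_m)\le r$, and $|\Theta(\mu_k)-r|\le2\eps$ for $n\le k<m$. As $\psi_J-K\psi_J\le1$, we get
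$$\frac{(U_m-U_n)\1}{1-r-\eps}\le(U_m-U_n)\psi_J\le H_m-H_n+o(H_m).$$
Also $(M_m-M_n)\kappa=(U_m-U_n)\1+o(H_m)$ and $M_n\kappa\le(1-r-\eps)H_n$. Hence $\mu_m\kappa\le1-r-\eps+o(1)$, which contradicts $\Theta(\mu_m)\le r$.
\end{proof}

\section{A criterion for selection}\label{sec:crit}

\begin{prop}[Subpolynomial moments suffice]\label{prop:crit}
Let $\varphi$ be a scale such that $\gamma_n=O(e^{-c\varphi(t_n)})$ for some $c>0$. Suppose that, almost surely, $\log\mu_nV_r=o(\varphi(t_n))$ for all $r\in(\rho,1)$. Then $\bar\rho=\rho$ almost surely.
\end{prop}
\begin{proof}
We fix a realization for which the assumption and the previous lemmas hold. Constants may depend on it. Let $\theta=1/(1-\rho)$.

\smallskip
\textbf{Step 1} (The killing clock). Set $s_n=\sum_{k<n}\eta_{k+1}\kappa(X_k)/H_k$. Since $\eta_{k+1}/H_k=\gamma_{k+1}/(1-\gamma_{k+1})$,
$$s_n=a_n+\sum_{k<n}\gamma_{k+1}\big(1-\Theta(\mu_k)+O(\gamma_{k+1})\big).$$
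So $s_n\sim t_n/\theta$ by Lemma \ref{lem:first}. For $s\ge0$, let $n(s)=\max\{n:s_n\le s\}$ and $M(s)=M_{n(s)}$. Recall that $|a_n|\le2$, that $\liminf\Theta(\mu_n)\ge\rho$, and that $\log(H_n/H_{n'})\ge t_n-t_{n'}$ for $n'\le n$. It follows that for every $\xi\in(0,1/4]$,
\begin{equation}\label{eq:growth}
M(u)\1\le C_\xi e^{-(\theta-\xi)(s-u)}M(s)\1,\qquad0\le u\le s.
\end{equation}
The measure $\int_0^uM(v)\,dv$ differs from $U_{n(u)}$ by a mass at most $\eta_{n(u)+1}$. By Lemma \ref{lem:renewal}(ii), there is $c_0\in(0,1/4]$ such that, for all $j$ and $u\ge0$,
\begin{equation}\label{eq:ren}
\Big|M(u)K^j\1-M(u)K^{j+1}\1-\int_0^uM(v)K^j\1\,dv\Big|\le C(1+j)e^{-c_0\varphi(u)}M(u)\1.
\end{equation}

\smallskip
\textbf{Step 2} (An almost harmonic function). Fix a large $s$. Define $b(j,u)=0$ for $u<0$, and
$$b(j,u)=\rho^{-j}e^{\theta(s-u)}\frac{M(u)K^j\1}{M(s)\1},\qquad0\le u\le s.$$
Thus $b(0,s)=1$ and $b(1,s)=\Theta(\mu_{n(s)})/\rho$. Consider an auxiliary random walk $(J_l,S_l)$ started at $(0,s)$, with law $\mathbf P$ and expectation $\mathbf E$. At each step, with probability $\rho$ the first coordinate increases by $1$. Otherwise the second coordinate decreases by an independent exponential variable of parameter $\theta$. Its transition operator is
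$$Pb(j,u)=\rho\,b(j+1,u)+\int_0^\infty e^{-\theta v}b(j,u-v)\,dv.$$
By \eqref{eq:growth}, \eqref{eq:ren} and $\varphi(u)\ge\varphi(s)-(s-u)$,
$$|b-Pb|(j,u)\le C(1+j)\rho^{-j}e^{(s-u)/2}e^{-c_0\varphi(s)},\qquad u\le s.$$
We have $J_l\le l$ and, since $\theta\ge1$, $\mathbf Ee^{(s-S_l)/2}\le2^l$. Take $m=\lfloor\eps\varphi(s)\rfloor$, with $\eps>0$ so small that $\eps\log(2/\rho)<c_0$. Then $\sum_{l<m}\mathbf E|b-Pb|(J_l,S_l)\to0$ as $s\to\infty$. Hence
$$1=\mathbf E\,b(J_m,S_m)+o(1).$$
In the same way, $b(1,s)$ equals, up to $o(1)$, the expectation of $b(J_m,S_m)$ given that the first step increases $J$. The steps are exchangeable, so
$$b(1,s)=\mathbf E\Big[\frac{J_m}{\rho m}\,b(J_m,S_m)\Big]+o(1).$$

\smallskip
\textbf{Step 3} (Large deviations). For $r>\rho$ we have $K^j\1\le r^jV_r$. By \eqref{eq:growth} and the assumption,
$$b(j,u)\le(r/\rho)^je^{\xi(s-u)}e^{o(m)}\qquad\text{uniformly in }j\text{ and }u\le s.$$
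Given $J_m$, the variable $s-S_m$ is a sum of at most $m$ independent exponential variables. So, for $\zeta>0$, Hoeffding's inequality gives
$$\mathbf E\big[b(J_m,S_m);\,J_m>(1+\zeta)\rho m\big]\le e^{o(m)}\Big(\frac r\rho\cdot\frac\theta{\theta-\xi}\Big)^me^{-2\zeta^2\rho^2m}.$$
This tends to $0$ if $r-\rho$ and $\xi$ are small enough. Therefore $\limsup_sb(1,s)\le1+\zeta$ for every $\zeta>0$, that is, $\limsup_s\Theta(\mu_{n(s)})\le\rho$.

Finally, let $n$ be arbitrary and $n'=n(s_n)\ge n$. Then $\kappa(X_k)=0$ for $n\le k<n'$, so $\mu_{n'}\kappa\le\mu_n\kappa+\gamma_n$. Hence $\Theta(\mu_n)\le\Theta(\mu_{n'})+\gamma_n$, and $\bar\rho\le\rho$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:limit}}
By Lemmas \ref{lem:mix} and \ref{lem:first}, $\liminf\Theta(\mu_n)=\rho$, and every limit point of rate $\rho$ lies in $\Q$. So $\Q\ne\emptyset$, and $d(\mu_n,\Q)\to0$ along any subsequence on which $\Theta(\mu_n)\to\rho$. This gives (iii) and, with Lemma \ref{lem:first}, (i). Statement (ii) follows from Lemma \ref{lem:down}, since the QSDs in $\mathcal L$ form a closed set.\qed

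\subsection{Proof of Theorem \ref{th:univ}}
If (a) holds, Lemma \ref{lem:first} and Proposition \ref{prop:crit} with $\varphi(t)=1+t$ give (b). Clearly (b) implies (c). Suppose now that (a) fails, and write $L_n=\log(1/\gamma_n)$. We construct a chain with $\bar\rho=1$.

\smallskip
\textbf{Step 1} (Long windows). For every $\Lambda$ there are arbitrarily large $n_0<m$ with
\begin{equation}\label{eq:window}
L_m\le2L_{n_0},\qquad t_m-t_{n_0}\ge\Lambda L_{n_0}.
\end{equation}
Otherwise, for large $i$, the indices $n$ with $L_n\in(2^i,2^{i+1}]$ would contribute at most $\Lambda2^{i+1}+1$ to $\sum\gamma_n$. Summing over $i$ would give (a).

\smallskip
\textbf{Step 2} (The chain). The state space consists of a ray $\{0,1,2,\dots\}$ and, for each $k\ge1$, a corridor $(k,1),\dots,(k,\ell_k)$. We take $x_0=0$. The transitions are as follows.
\begin{itemize}
\item From $z\ge1$ on the ray, the chain moves to $z-1$.
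\item From $0$, it moves to $(k,1)$ with probability $e_k>0$, for each $k$. Otherwise it is killed.
\item From $(k,i)$ with $i<\ell_k$, it moves to $(k,i+1)$ with probability $q_k\in(1/4,1/2)$. Otherwise it moves to the ray site $k$.
\item From $(k,\ell_k)$, it moves to a ray site $y_k\ge k$.
\end{itemize}
This chain is irreducible. It satisfies $\mathbf{H_1}$, because killing occurs only at $0$ and each state has finitely many predecessors. We shall ensure that
\begin{equation}\label{eq:param}
(2q_k)^{\ell_k}2^{y_k}\le1,\qquad e_k\le4^{-k-2}(1-2q_k).
\end{equation}
The generating function at $2$ of the first return time to $0$ is then at most
$$\sum_k4e_k\Big(\frac{2^k}{1-2q_k}+\frac1{2q_k}\Big)\le\frac12.$$
So $\E_0[2^\tau]<\infty$, and $\mathbf{H_2}$ holds with $\rho\le1/2$.

Let $K^{(k)}$ be obtained by setting $e_j=0$ for $j>k$ and keeping the finitely many states accessible from $0$. The same bound shows that its spectral radius $\rho_k$ is less than $1/2$. We set $\rho_0=0$.

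Let $u_k=k/(k+1)$. We choose the corridors one after the other, together with integers $N_k$, so that the algorithm driven by $K^{(k)}$ satisfies
\begin{equation}\label{eq:goal}
\PE\big(\Theta(\mu_n)>u_k\text{ for some }n\in[k,N_k]\big)>1-2^{-k}.
\end{equation}
We also impose $e_k\le4^{-k}/N_j$ for all $j<k$. The algorithms driven by $K$ and by $K^{(k)}$ can then be coupled so as to coincide up to time $N_k$ with probability at least $1-2^{-k}$. Moreover $\Theta$ is larger for $K$ than for $K^{(k)}$. So \eqref{eq:goal} and the Borel--Cantelli lemma give $\bar\rho=1$ almost surely. It remains to construct the $k$-th corridor, given the previous ones.

\smallskip
\textbf{Step 3} (Choice of $q_k$ and $e_k$). Pick $q=q_k\in(\max(1/4,\rho_{k-1}),1/2)$. Pick $r_2\in(q,1/2)$ so close to $q$ that
$$B:=\frac{\log_2(1/2q)}{2\log(r_2/q)}\ge\frac3{\log(1/u_{k+1})},$$
and let $r_1=(q+r_2)/2$. Let $\widetilde K$ be the finite irreducible kernel in which the $k$-th corridor is replaced by a single state. This state is entered from $0$ with probability $e_k$, is kept with probability $q$, and is otherwise left for the ray site $k$. As $e_k\to0$, the spectral radius of $\widetilde K$ tends to $\max(\rho_{k-1},q)=q$. Fix $e_k$, within the constraints above, so that it is less than $r_1$.

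For a finite irreducible kernel, the algorithm converges almost surely to the unique QSD \cite[Theorem 3.2]{BCP}. This QSD has full support, and its rate is the spectral radius. So there is $c_0>0$ such that the algorithm $(\tilde\mu_n)$ driven by $\widetilde K$ satisfies
\begin{equation}\label{eq:lump}
\PE\big(\tilde\mu_n(0)\ge c_0\text{ and }\Theta(\tilde\mu_n)\le r_1\text{ for all }n\ge n_0\big)\to1\quad\text{as }n_0\to\infty.
\end{equation}

\smallskip
\textbf{Step 4} (The corridor is crossed). Let $\eps$ be given by Lemma \ref{lem:escape} for $(r_1,r_2)$. Take $(n_0,m)$ as in \eqref{eq:window} with $\Lambda=1/\eps$. Limits below are for $n_0\to\infty$ along such pairs. Set
$$\ell=\ell_k=\Big\lfloor\frac{L_{n_0}}{2\log(r_2/q)}\Big\rfloor,\qquad y=y_k=\lfloor\ell\log_2(1/2q)\rfloor=(B+o(1))L_{n_0}.$$
Then \eqref{eq:param} holds. Let $T\ge\ell$ be the first time at which the algorithm driven by $K^{(k)}$ visits $(k,\ell)$. Up to time $T$, merging the states of the $k$-th corridor turns this algorithm into the one driven by $\widetilde K$.

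Define $f(k,i)=(q/r_2)^{\ell-i}$, $f(0)=e_kf(k,1)$, and $f=0$ elsewhere. Then $K^{(k)}f\ge r_2f$ except at $(k,\ell)$, and $f(0)\ge e_k\gamma_{n_0}^{1/2}$. By Lemma \ref{lem:escape} with $b=0$, and by \eqref{eq:lump},
$$\PE(T>m)\le o(1)+\exp\big(-cc_0e_k\gamma_{n_0}^{-1/2}+C\big)\to0.$$

\smallskip
\textbf{Step 5} (The rate jumps). Fix an integer $w$. Define $f'(z)=\min(1,u_{k+1}^{\,y-w-z})$ on the ray, and $f'=0$ in the corridors. Then $K^{(k)}f'\ge u_{k+1}f'-b$ everywhere, with $b=u_{k+1}^{\,y-w}\le\gamma_{n_0}^{3-o(1)}$.

After time $T$ the particle visits $y,y-1,\dots,y-w+1$, where $f'=1$. Hence $\mu_{T+w}f'\ge w\gamma_{T+w}/2$ for large $n_0$. On $\{T\le m\}$ we have $\gamma_{T+w}\ge\gamma_{n_0}^2/2$, so $b=o(\gamma_{T+w})$. Apply Lemma \ref{lem:escape} for $(u_k,u_{k+1})$ at time $T+w$, with $D$ the whole space. This gives
$$\PE\big(\Theta(\mu_n)\le u_k\text{ for all }n\ge k\big)\le e^{-c'w/2}+o(1),$$
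where $c'>0$ does not depend on $w$ or $n_0$. Choosing $w$, then $n_0$, then $N_k$ large enough yields \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{th:crit}(i)}
Since $\alpha<\alpha_c$, there are $r\in(\rho,1)$ and $p\in(1,1/\alpha)$ with $S(r,p)=\infty$. Fix any such pair. Fix also $\rho<r_1<r_2<r$ and $q\in(p,1/\alpha)$. It suffices to prove that $\bar\rho\ge r_1$ almost surely.

\smallskip
\textbf{Step 1} (Two families of test functions). For $R\ge1$, iterate the map $v\mapsto\min(R,(Kv+1)/r_2)$ from $v=0$. The iterates increase to its smallest non-negative fixed point $v_R$. By induction and \eqref{eq:V}, $v_R$ increases to $V_{r_2}$ as $R\to\infty$, while $v_R/R$ is non-increasing in $R$. So the sets $B_R=\{v_R=R\}$ decrease to $\emptyset$. We have
\begin{equation}\label{eq:vR}
Kv_R\ge r_2v_R-1\ \text{ on }E,\qquad\text{with equality outside }B_R.
\end{equation}
Let $T_R\ge0$ be the hitting time of $B_R$ by the killed chain, and let $f_R(x)=\E_x[r_2^{-T_R};T_R<\tau]$. By \eqref{eq:vR}, $r_2^{-j}v_R(Y_j)\1_{j<\tau}$ is a supermartingale up to time $T_R$. Hence $f_R\le v_R/R\le1$. Moreover $Kf_R=r_2f_R$ outside $B_R$.

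The function $v_R+Rf_R$ equals $2R$ on $B_R$ and solves $v=(Kv+1)/r_2$ outside $B_R$. So it dominates all the iterates which define $v_{2R}$, and $v_{2R}\le v_R+Rf_R$. Therefore
\begin{equation}\label{eq:dyadic}
V_r\le V_{r_2}\le1+\sum_{k\ge0}2^kf_{2^k}.
\end{equation}

\smallskip
\textbf{Step 2} (The sets $B_R$ are not too hard to reach). We claim that $f_R(x_0)\ge R^{-q}$ for infinitely many $R$ of the form $2^k$. Suppose not. Then $\pi_k:=f_{2^k}(x_0)\le C2^{-kq}$ for all $k$. Consider the finite measure $\chi(f)=\E_{x_0}\sum_{j<\tau}r^{-j}f(Y_j)$, for which $S(r,p)=\chi(V_r^p)$. We bound $\chi(f_{2^k})$ by splitting the sum over $j$.

By the Markov property, $\E_{x_0}[r_2^{-j}f_{2^k}(Y_j);j<T_{2^k}\wedge\tau]\le\pi_k$. So the times $j<T_{2^k}$ contribute at most $\pi_k/(1-r_2/r)$.

Let $l\ge k$. We have $f_{2^k}\le2^{-k}v_{2^{l+1}}$. By the supermartingale property, for all $y$ and $i$,
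$$\E_y\big[r_2^{-i}v_{2^{l+1}}(Y_i);\,i<T_{2^{l+1}}\wedge\tau\big]\le2^{l+1}.$$
By the strong Markov property at $T_{2^l}$, the times $T_{2^l}\le j<T_{2^{l+1}}$ contribute at most $2^{l+1-k}\pi_l/(1-r_2/r)$.

Summing over $l\ge k$ and using $q>1$, we get $\chi(f_{2^k})\le C2^{-kq}$. Since $f_R^p\le f_R$, Minkowski's inequality and \eqref{eq:dyadic} give
$$S(r,p)^{1/p}\le C+C\sum_k2^{k(1-q/p)}<\infty.$$
This contradiction proves the claim. From now on, $R\to\infty$ along the values it provides.

\smallskip
\textbf{Step 3} (The algorithm reaches $B_R$ early). Consider the compact set of $\mu\in\mathcal P(\hE)$ with $\mu K\le\mu$ and $\Theta(\mu)\le r_1$. By irreducibility, $\mu(x_0)>0$ on this set, and hence $\mu(x_0)\ge2c_0$ for some $c_0>0$. By Lemma \ref{lem:mix}, the event $\{\bar\rho<r_1\}$ is almost surely contained in the union of the events
$$\Omega_N=\{\Theta(\mu_n)\le r_1\text{ and }\mu_n(x_0)\ge c_0\text{ for all }n\ge N\}.$$
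Fix $N$. We must show that $\PE(\Omega_N)=0$.

Let $c_*,C_*,\eps$ be the constants of Lemma \ref{lem:escape}, and let $L=2C_*/c_*$. Let $n_R$ be the last index with $\gamma_n\ge L/R$. By assumption, $n_R\ge cR^{1/\alpha}$. Let $\sigma_R$ be the first $n\in[R,n_R]$ with $X_n\in B_R$, and $\sigma_R=\infty$ if there is none.

Put $m_0=R$, and let $m_{i+1}$ be the first index with $t_{m_{i+1}}-t_{m_i}\ge(2q/\eps)\log R$. Let $I=\max\{i:m_i\le n_R\}$. Apply Lemma \ref{lem:escape} on $[m_i,m_{i+1}]$ with $f=f_R$, $D=E\setminus B_R$ and $b=0$. On $\{\mu_{m_i}(x_0)\ge c_0\}$ we have $\mu_{m_i}f_R\ge c_0R^{-q}$, so its bound is at most $\exp(-cR^{-q}/\gamma_{m_i})$ for large $R$. Conditioning successively,
$$\PE(\Omega_N,\,\sigma_R=\infty)\le\exp\Big(-cR^{-q}\sum_{i<I}\frac1{\gamma_{m_i}}\Big).$$
Now $m_i-m_{i-1}\le C\log R/\gamma_{m_i}$ for $i\ge1$, and $n_R-m_{I-1}\le CR\log R$. Hence $\sum_{i<I}1/\gamma_{m_i}\ge cR^{1/\alpha}/\log R$. Since $q<1/\alpha$, we obtain $\PE(\Omega_N,\sigma_R=\infty)\to0$.

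\smallskip
\textbf{Step 4} (One visit is enough). On $\{\sigma_R=n\}$, apply Lemma \ref{lem:escape} with $f=v_R/R$, $D=E$ and $b=1/R$, as \eqref{eq:vR} allows. Here $\mu_nf\ge\gamma_n$ and $b\le\gamma_n/L$. Thus, for large $R$,
$$\PE(\Omega_N\mid\F_{\sigma_R})\le e^{-c_*/2}<1\qquad\text{on }\{\sigma_R<\infty\}.$$
By L\'evy's zero-one law, $\PE(\Omega_N\mid\F_n)\to1$ almost surely on $\Omega_N$. Since $\sigma_R\ge R$, it follows that $\PE(\Omega_N,\sigma_R<\infty)\to0$. With Step 3, this gives $\PE(\Omega_N)=0$.\qed

\subsection{Proof of Theorem \ref{th:crit}(ii)}\label{sub:pos}
In Steps 1 and 2 we assume only $\mathbf{H_3}$, and we fix $p\in(1,p_c)$.

\smallskip
\textbf{Step 1} (Lyapunov functions). We construct finite functions $V,W\ge1$ and $r_2<\rho$ such that
\begin{equation}\label{eq:lyap}
V^p\le W,\qquad KV\le r_2V+C,\qquad KW\le r_2W+C,\qquad K^j\1\le C\rho^jV\ \text{ for all }j.
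\end{equation}
Let $K_Ff=K(f\1_{E\setminus F})$, and define
$$V_v^\circ=\sum_jv^{-j}K_F^j\1,\qquad\Psi(u,v,p)=\sum_{o\in F}\sum_ju^{-j}K_F^j\big[(V^\circ_v)^p\big](o).$$
By $\mathbf{H_3}$, $K_F^j\1\le r_0^{j-1}KV_0$ for $j\ge1$. After slightly increasing $r_0$, we thus have $\Psi(r_0,r_0,1)<\infty$. Choose $p'\in(p,p_c)$ and write $p=(1-\lambda)p'+\lambda$ with $\lambda\in(0,1)$. For every $r\in(\rho,1)$ we have $\Psi(r,r,p')<\infty$, because $K_F\le K$. Put
$$u=r^{1-\lambda}r_0^\lambda,\qquad v=r^{(1-\lambda)p'/p}r_0^{\lambda/p}.$$
H\"older's inequality gives first $(V_v^\circ)^p\le(V^\circ_r)^{(1-\lambda)p'}(V^\circ_{r_0})^\lambda$, and then
$$\Psi(u,v,p)\le\Psi(r,r,p')^{1-\lambda}\,\Psi(r_0,r_0,1)^\lambda<\infty.$$
For $r$ close to $\rho$, we have $r_2:=\max(u,v)<\rho$. Set $V=V^\circ_{r_2}$ and $W=\sum_jr_2^{-j}K_F^j(V^p)$. These functions are finite on $F$, and hence everywhere by irreducibility. They satisfy $K_FV\le r_2V$ and $K_FW\le r_2W$. This gives the first three inequalities in \eqref{eq:lyap}.

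For the last one, take $\nu\in\Q$. It charges every state, so $K^j\1(o)\le\rho^j/\nu(o)$. Decomposing at the first visit to $F$ after time $0$,
$$K^j\1\le K_F^j\1+C\sum_{i=1}^j\rho^{j-i}K_F^{i-1}\1\le C\rho^jV.$$

\smallskip
\textbf{Step 2} (Growth of $\mu_nV$). Let $(w_n)$ be positive, non-decreasing and deterministic, with $\sum(\gamma_n/w_n)^p<\infty$. We show that $\mu_nV=O(w_n)$ almost surely.

Take $r_2<r<r_1<\rho$ and $\sigma=\inf\{n\ge N:\Theta(\mu_n)<r_1\}$. By Theorem \ref{th:limit}, $\PE(\sigma=\infty)\to1$ as $N\to\infty$. So it suffices to argue on $\{\sigma=\infty\}$, for $N$ large. Write $D_n(f)=\mu_nf+f(X_n)$ and $\gamma=\gamma_{n+1}$. For $f\in\{V,W\}$ and $N\le n<\sigma$, Lemma \ref{lem:drift} with parameter $r$ gives
\begin{equation}\label{eq:neg}
\E[Z_{n+1}(f)-Z_n(f)\mid\F_n]\le-c\gamma D_n(f)+C\gamma.
\end{equation}
Take $f=W$, multiply by the non-increasing sequence $\gamma_{n+1}^{p-1}w_{n+1}^{-p}$, take expectations on $\{n<\sigma\}$ and sum by parts. This gives
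\begin{equation}\label{eq:sum}
\sum_{n\ge N}(\gamma_{n+1}/w_{n+1})^p\,\E[D_n(W);n<\sigma]<\infty.
\end{equation}

Now let $Z_n=Z_n(V)$ and $\Delta=Z_{n+1}-Z_n$. By \eqref{eq:Znext}, $|\Delta|\le C\gamma(D_n(V)+V(X_{n+1}))$. By \eqref{eq:lyap} and Jensen's inequality,
$$\E[|\Delta|\mid\F_n]\le C\gamma D_n(V),\qquad\E[|\Delta|^p\mid\F_n]\le C\gamma^pD_n(W).$$
By \eqref{eq:Zmu} and \eqref{eq:neg}, there are constants $B,\eps>0$ such that $\E[p\Delta+\eps|\Delta|\mid\F_n]\le0$ on $\{Z_n>B,\ n<\sigma\}$. We use the elementary inequality
$$(y+x)_+^p\le y_+^p+y_+^{p-1}(px+\eps|x|)+C_\eps|x|^p,\qquad x,y\in\mathbb R.$$
It is obvious for $y\le0$, and for $y>0$ it reduces by homogeneity to the case $y=1$. With $y=Z_n-B$ and $x=\Delta$, it shows that $\zeta_n=w_n^{-p}(Z_n-B)_+^p$ satisfies
$$\E[\zeta_{n+1}\mid\F_n]\le\zeta_n+C(\gamma_{n+1}/w_{n+1})^pD_n(W)\qquad\text{on }\{n<\sigma\}.$$
By \eqref{eq:sum}, $\zeta_{n\wedge\sigma}$ is a non-negative supermartingale up to an integrable increasing term. It is therefore bounded almost surely, as required.

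\smallskip
\textbf{Step 3} (Conclusion). Assume now that $\gamma_n=O(n^{-\alpha})$ with $\alpha_c\le\alpha<1$. Then $t_n=O(n^{1-\alpha})$, so $\gamma_n=O(t_n^{-\beta})$ with $\beta=\alpha/(1-\alpha)$. Fix $\eps>0$. Since $(1/\alpha-1)\beta=1$, we can choose $p\in(1,1/\alpha)\subset(1,p_c)$ with $(p-1)\beta+\eps p>1$. For $w_n=t_n^\eps$,
$$\sum_n(\gamma_n/w_n)^p\le C\sum_n\gamma_nt_n^{-(p-1)\beta-\eps p}<\infty.$$
By \eqref{eq:lyap}, $V_r\le C_rV$ for all $r>\rho$. So Step 2 gives $\mu_nV_r=O(t_n^\eps)$ almost surely. As $\eps$ is arbitrary, Proposition \ref{prop:crit} applies with $\varphi(t)=1+\log(1+t)$. Theorem \ref{th:limit}(iii) concludes the proof.\qed

\subsection{Proof of Proposition \ref{prop:pc}}
We keep the notation of Section \ref{sub:pos}. The matrix $\Gamma_r(o,o')=\sum_{j\ge1}r^{-j}K_F^{j-1}K(o,o')$, indexed by $F$, is irreducible. It is finite and continuous in $r>r_0$. On $F$ we have $\sum_jr^{-j}K^j\1=\sum_k\Gamma_r^kV_r^\circ$, and this is infinite for $r<\rho$. So $\Gamma_\rho$ has spectral radius at least $1$. Hence, for $o\in F$, the series $\sum_jr^{-j}K^j(o,o)$ diverges at $r=\rho$, while it converges for $r>\rho$. This says that $K$ is $\rho^{-1}$-recurrent. By Vere-Jones' theorem \cite{VJ}, the non-negative solution of $\nu K=\rho\nu$ is then unique up to a constant factor. Thus $\Q=\{\nu\}$.

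We have $\nu\ge\nu(x_0)\rho^{-j}\delta_{x_0}K^j$ and $V_r\le g/(r-\rho)$. So $\nu(g^p)<\infty$ implies $p\le p_c$.

Conversely, let $1<p<p_c$, so that $g^p\le CW$ by \eqref{eq:lyap}. Run the algorithm with $\gamma_n=1/(n+1)$. By Theorem \ref{th:univ}, $\mu_n\to\nu$ almost surely. By \eqref{eq:Zmu} and \eqref{eq:neg}, $\E[\mu_nW;n<\sigma]$ is bounded in $n$. Since $\PE(\sigma=\infty)>0$, Fatou's lemma gives $\nu W<\infty$.\qed

\section{Extensions}\label{sec:ext}

\subsection{Chains without a gap}
Theorem \ref{th:crit}(i) does not use $\mathbf{H_3}$, but part (ii) does. If $\mathbf{H_3}$ fails and $\alpha_c<1$, the range $\alpha_c\le\alpha<1$ is not settled here. The chain built for Theorem \ref{th:univ} suggests a second mechanism of failure in this case. There, mass travels for a long time along a corridor whose rate is close to $\rho$, and is released at the end.

\subsection{The size of the limit set}
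By Theorem \ref{th:limit}, the rates of the QSDs approached by the algorithm fill the interval from $\rho$ to $\bar\rho$. Below $\alpha_c$ we only prove a lower bound on $\bar\rho$, and we do not expect it to be optimal. Finding $\bar\rho$ as a function of $\alpha$ is open even for the random walk.

\subsection{Continuous time}
Our results are in discrete time and require the killing to vanish at infinity. They do not cover the continuous-time algorithms of \cite{BCV,WRS}. It would be interesting to know whether the same thresholds govern them on unbounded domains.

\end{document}
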